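\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\Mold}{\mathrm{Mold}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\Eq}{\mathcal{E}q}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fr}{\mathfrak{r}}
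\newcommand{\fS}{\mathfrak{S}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\rk}{rk}

\title{The moduli of representations of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{Primary 14D22; Secondary 14D20, 14L30, 16G99, 20C99}

\begin{document}

\begin{abstract}
For every $n$, three ranks divide the subalgebras of the $n\times n$ matrix ring into finitely many types over $\ZZ$. For every group, monoid or associative algebra, the representations of each type have a separated moduli scheme, which is quasi-projective in the finitely generated case. In particular, every subalgebra of a matrix ring over a field has its own moduli of representations. We give a necessary and sufficient condition for this moduli to be fine in the Zariski topology. This carries out Nakamoto's mold program in all degrees.
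\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the moduli of $n$-dimensional representations for arbitrary $n$. We sort these representations into finitely many types according to the subalgebra that they generate. We construct a moduli scheme for every type, and we decide when the moduli attached to a subalgebra is fine.

Following Nakamoto \cite{Borel}, a \emph{mold} of degree $n$ on a scheme $T$ is a subalgebra $\cA\subseteq\M_n(\cO_T)$ which is also a subbundle. The ordinary character variety remembers only the composition factors of a representation. Nakamoto's \emph{mold program} asks for moduli schemes which remember the representation itself, obtained by prescribing the mold generated by its image. He carried it out for the full matrix ring \cite{air}, for upper triangular matrices \cite{Borel}, and for all molds of degree $2$ \cite{deg2}. The main theorems of \cite{deg2} give separated fine moduli schemes for three kinds of molds of rank $2$, and each construction uses a normal form. Over an algebraically closed field there are $5$ conjugacy classes of molds for $n=2$ and $26$ for $n=3$ \cite{NT}. For large $n$ there are infinitely many, so we need a method which avoids classification.

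We attach three numbers to a subalgebra $A\subseteq\M_n(k)$ over a field $k$. Put $t=n^2$, and let $A^{(t)}\subseteq\End((k^n)^{\otimes t})$ be the algebra generated by $A^{\otimes t}$ and the permutations of the factors. The numbers are
\[
d=\dim A,\qquad e=\dim(\text{centralizer of }A),\qquad h=\dim A^{(t)}.
\]
They cut the moduli $\Mold_{n,d}$ of molds of rank $d$ into finitely many subschemes $Z_{d,e,h}$ over $\ZZ$. A \emph{type} over a commutative ring $R$ is a quasi-compact subscheme of $\Mold_{n,d}\otimes R$ stable under conjugation. We call it \emph{uniform} if it lies in some $Z_{d,e,h}\otimes R$. The strata themselves are uniform, and so is the conjugacy class of any mold over a field.

Let $\Lambda$ be an associative $R$-algebra. A group or a monoid $\Gamma$ corresponds to $\Lambda=R[\Gamma]$.

\begin{theorem}[Theorem \ref{th:moduli}]\label{th:A}
Let $Z$ be a uniform type of degree $n$. For every $\Lambda$, the \'etale sheafification of the functor
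\[
T\mapsto\{\text{representations of $\Lambda$ on $T$ whose mold belongs to $Z$}\}/\sim
\]
is represented by a scheme $\Ch_n(\Lambda)_Z$ separated over $R$. It is a universal geometric quotient by $\PGL_n$ of the scheme of these representations. If $\Lambda$ is finitely generated, then it is quasi-projective over $R$. If $\Lambda$ is a free algebra of finite rank and $Z$ is smooth over $R$, then it is smooth over $R$.
\end{theorem}

The moduli in the main theorems of \cite{deg2} represent already the Zariski sheafification. We call a type \emph{fine} if the Zariski sheafification is represented by a scheme for every $\Lambda$. The next theorem holds in every characteristic.

\begin{theorem}[Theorem \ref{th:orbit}]\label{th:B}
Let $k$ be an algebraically closed field, and let $A\subseteq\M_n(k)$ be a subalgebra with centralizer $E$. For a simple $E$-module $W$, let $N_W\subseteq\GL_n$ be the subgroup scheme normalizing both $A$ and $\Ann_EW$. Let $\iota(W)$ be the greatest common divisor of the integers $r$ for which the representation $W^{\oplus r}$ of $E^\times$ extends to $N_W$. Then the conjugacy class of $A$ is fine if and only if $\iota(W)$ divides $\dim W$ for every $W$.
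\end{theorem}

For instance, $\prod_i\M_{a_i}(k)\otimes I_{m_i}$ is fine exactly when $a_i\mid m_i$ for all $i$, and there is a commutative mold of degree $4$ which is not fine. Theorem \ref{th:B} comes from a criterion for integral types over any noetherian ring (Theorem \ref{th:fine}). That criterion settles every conjugacy class over every field. For other types it decides whether a dense open subtype is fine; we do not claim a criterion for the whole type.

In degree $2$ the molds of rank $2$ form one fine uniform type over $\ZZ$, and \cite[Theorems 1.1--1.3]{deg2} follow by restriction (Proposition \ref{prop:deg2}). In degree $3$ we obtain the following.

\begin{theorem}[Theorem \ref{th:deg3}]
The molds of degree $3$ which are not geometrically conjugate to $\M_3$ or $\M_2\times\M_1$ can be divided into finitely many fine uniform types, each smooth over $\ZZ$ or over some $\FF_p$. No type containing one of the two exceptions is fine.
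\end{theorem}

Neither $e$ nor $h$ can be omitted from Theorem \ref{th:A}. Unless $e$ is locally constant in the scheme-theoretic sense, the moduli for a free algebra of rank $d$ is not an algebraic space (Proposition \ref{prop:space}). If only $d$ and $e$ are fixed, then the moduli can be non-separated for every $n\ge3$, and it can fail to be a scheme for every $n\ge4$ (\S7).

The key step is that a representation of uniform type over a local ring is determined by the annihilator of its $n^2$-th tensor power in a wreath product (Theorem \ref{th:invariant}). The exponent in this statement has the optimal order of growth (Example \ref{ex:exponent}).

Let us compare with other work. For one finitely generated algebra over an algebraically closed field, Rosenlicht's theorem gives an unspecified stratification with geometric quotients. Bongartz and Friedland \cite{BF}, building on their earlier papers, construct explicit strata and invariant functions separating the orbits; see also Derksen, Klep, Makam and Vol\v{c}i\v{c} \cite{DKMV}. These results concern orbits over a field, and the strata of \cite{BF} are defined by means of chosen generators. Our strata depend only on the mold, serve all algebras at once, and carry moduli of families over any base. We take from \cite{BF} the idea of combining minors of size at most $n^2$ with the isomorphism test quoted as Theorem \ref{th:hom}. Wreath products acting on tensor space occur in the theory of trace identities; see \cite{Berele}. The argument with greatest common divisors in \S5 is modelled on Merkurjev's formula for maximal indexes \cite{Merkurjev}. Over a field, descent of a single object was related to projective modules over an endomorphism algebra modulo its radical in \cite{BDH} and \cite{Scavia}.

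The paper is arranged as follows. In \S2 we fix the definitions and construct the moduli as an algebraic space. In \S3 we introduce tensor molds. In \S4 we prove Theorem \ref{th:A}, and in \S5 we treat fine moduli. In \S6 we specialize to degrees $2$ and $3$. The appendix, \S7, contains the counterexamples.

\section{Preliminaries}

Schemes are over a commutative ring $R$, subschemes are locally closed, and algebras have a unit. We put $G=\GL_{n}\otimes R$ and write $F_m$ for the free associative $R$-algebra of rank $m$.

We often use \emph{Fitting strata}. For a quasi-coherent sheaf $\cF$ of finite type and an integer $r$, there is a subscheme through which a morphism factors exactly when the pull-back of $\cF$ is locally free of rank $r$ \cite[Tag 05P8]{Stacks}.

\begin{definition}[\cite{air}, \cite{Borel}]
A \emph{representation} of degree $n$ of $\Lambda$ on $T$ is an $R$-algebra homomorphism $\rho:\Lambda\to\M_n(\Gamma(T,\cO_T))$. Representations form an affine scheme $\Rep_n(\Lambda)$, on which $G$ acts by $\rho\mapsto P\rho P^{-1}$. Molds of degree $n$ and rank $d$ form a closed subscheme $\Mold_{n,d}$ of a Grassmann scheme over $\ZZ$.
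\end{definition}

\begin{definition}
Let $Z\subseteq\Mold_{n,d}\otimes R$ be a type, that is, a quasi-compact $G$-stable subscheme. A representation $\rho$ on $T$ \emph{has type} $Z$ if the image of $\Lambda\otimes\cO_T\to\M_n(\cO_T)$ is a mold belonging to $Z(T)$. These representations form a subscheme $\Rep_n(\Lambda)_Z$ of a Fitting stratum of $\Rep_n(\Lambda)$. We denote by $\Eq(\Lambda)_Z^{\rm Zar}$ and $\Eq(\Lambda)_Z^{\rm et}$ the Zariski and \'etale sheafifications of
\[
T\mapsto\Rep_n(\Lambda)_Z(T)/G(T).
\]
\end{definition}

In \cite{deg2}, equivalence is defined by automorphisms of the matrix ring. These are Zariski locally inner, so the sheafifications are the same.

\begin{remark}\label{rem:free}
Let $\cA$ be the universal mold on $Z$. Then $\Rep_n(F_m)_Z$ is the open subscheme of generating tuples in the vector bundle $\cA^{\oplus m}$. It is quasi-compact, since a tuple generates exactly when its words of length less than $d$ span. It surjects onto $Z$ if $m\ge d$. If $\Lambda$ has $m$ generators, then $\Rep_n(\Lambda)_Z$ is closed in it, and hence of finite type over $R$.
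\end{remark}

\begin{definition}
For representations $\rho,\rho'$ on $T$, let $C(\rho,\rho')$ be the quotient of $\M_n(\cO_T)^\vee$ by the entries of the linear maps
\[
P\mapsto\rho'(a)P-P\rho(a)\qquad(a\in\Lambda).
\]
Its formation commutes with base change, and its dual is the sheaf of intertwiners from $\rho$ to $\rho'$. For a mold $\cA$, define $C(\cA)$ in the same way by the maps $P\mapsto aP-Pa$, where $a$ runs over the local sections of $\cA$.

A type $Z$ is \emph{admissible} if $C(\cA)$ is locally free on $Z$. In that case the centralizer $\cE=C(\cA)^\vee$ is a mold and commutes with base change. We denote its rank by $e$.
\end{definition}

The next proposition is a concrete case of the standard relation between gerbes and flat inertia.

\begin{proposition}\label{prop:space}
Put $X=\Rep_n(\Lambda)_Z$ and $Y=\Eq(\Lambda)_Z^{\rm et}$.
\begin{enumerate}
\item Suppose that $Z$ is admissible. Then $Y$ is an algebraic space. The morphisms $\pi:X\to Y$ and $G\times X\to X\times_YX$ are smooth and surjective, of relative dimensions $n^2-e$ and $e$. The map $\Eq(\Lambda)_Z^{\rm Zar}\to Y$ is injective.
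\item If $Y$ is an algebraic space for $\Lambda=F_d$, then $Z$ is admissible.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) We may assume that $e$ is constant. Let $\Theta'\subseteq X\times X$ be the Fitting stratum on which $C(\rho,\rho')$ has rank $e$. The morphism $(P,\rho)\mapsto(\rho,P\rho P^{-1})$ factors through $\Theta'$. It identifies $G\times X$ with the open subscheme of invertible elements in the vector bundle of intertwiners on $\Theta'$. Hence it is smooth onto an open subscheme $\Theta\subseteq\Theta'$.

Smooth surjections have sections \'etale locally. Therefore $\Theta$ represents the equivalence relation of being \'etale locally conjugate. Since $G\times X\to X$ is smooth, so are the projections $\Theta\to X$ \cite[Tag 05B5]{Stacks}. By Artin's theorem, the fppf quotient by a flat equivalence relation locally of finite presentation is an algebraic space \cite[Tag 04S6]{Stacks}. The morphism $X\to X/\Theta$ is smooth and surjective, so it has sections \'etale locally. Thus $X/\Theta=Y$ and $X\times_YX=\Theta$.

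Let $(\rho,\rho')\in\Theta(T)$ and $x\in T$. The two representations over $k(x)$ become conjugate over an extension field. By the Noether--Deuring theorem they are conjugate over $k(x)$. An invertible intertwiner at $x$ extends to a local section of the vector bundle of intertwiners. So $\rho$ and $\rho'$ are conjugate near $x$, which proves injectivity.

(2) The stack $[X/G]$ is a gerbe over the algebraic space $Y$. Hence the stabilizer group scheme over $X$ is flat and locally of finite presentation \cite[Tag 06QJ]{Stacks}. It is open in $\Spec\operatorname{Sym}C(\rho,\rho)$, so its fibres are smooth, and it is smooth over $X$. Its relative differentials restrict to $C(\rho,\rho)$ along the identity section. Thus $C(\rho,\rho)$ is locally free. Since $X\to Z$ is smooth and surjective, $C(\cA)$ is locally free.
\end{proof}

\begin{remark}\label{rem:subtype}
Let $R'$ be an $R$-algebra and $Z'\subseteq Z\otimes R'$ a type. Having type $Z'$ is an \'etale local condition, invariant under conjugation. Hence the morphism $\pi$ for $(\Lambda\otimes R',Z')$ is a base change of the one for $(\Lambda,Z)$. In particular it inherits Zariski local sections.
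\end{remark}

\section{Tensor molds}

The symmetric group $\fS_t$ acts on a $t$-th tensor power by
$\sigma(v_1\otimes\dots\otimes v_t)=v_{\sigma^{-1}(1)}\otimes\dots\otimes v_{\sigma^{-1}(t)}$.

\begin{definition}
Let $\Lambda^{(t)}=\Lambda^{\otimes t}\otimes R[\fS_t]$ be the wreath product. A representation $\rho$ on $T$ induces
\begin{align*}
\rho^{(t)}:\Lambda^{(t)}\otimes\cO_T&\to\End((\cO_T^n)^{\otimes t}),\\
(a_1\otimes\dots\otimes a_t)\sigma&\mapsto(\rho(a_1)\otimes\dots\otimes\rho(a_t))\sigma.
\end{align*}
We write $J_t(\rho)$ for the kernel. For a mold $\cA$, let $\cA^{(t)}$ be the subsheaf spanned by the operators $(a_1\otimes\dots\otimes a_t)\sigma$ with $a_i\in\cA$. When it is a subbundle, we call it the \emph{tensor mold} of $\cA$.
\end{definition}

If $\rho$ generates $\cA$, then the image of $\rho^{(t)}$ is $\cA^{(t)}$. The kernel $J_t(\rho)$ is unchanged by conjugating $\rho$, because $P^{\otimes t}$ commutes with $\fS_t$. From now on $t=n^2$, except in Example \ref{ex:exponent}.

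\begin{definition}
Let $Z_{d,e}\subseteq\Mold_{n,d}$ be the Fitting stratum on which $C(\cA)$ has rank $e$. Let $Z_{d,e,h}\subseteq Z_{d,e}$ be the Fitting stratum on which $\End((\cO^n)^{\otimes t})/\cA^{(t)}$ has rank $n^{2t}-h$. A type is \emph{uniform} if it is a subscheme of some $Z_{d,e,h}\otimes R$.
\end{definition}

Both sheaves are equivariant and commute with base change. So the $Z_{d,e,h}$ are admissible types. Finitely many of them are non-empty, and each mold over a field belongs to exactly one.

\begin{example}\label{ex:orbit}
A reduced type is uniform as soon as $e$ and $h$ are constant on its points. For a subalgebra $A\subseteq\M_n(k)$ over a field, the orbit of $A$ is a smooth integral subscheme of $\Mold_{n,d}\otimes k$, and hence a uniform type. We call it the \emph{conjugacy class} of $A$. Its $T$-valued points are the molds which are fppf locally conjugate to $A\otimes\cO_T$.
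\end{example}

\begin{lemma}\label{lem:minors}
Let $\rho,\rho'$ be representations of degree $n$ over a commutative $R$-algebra $S$ with $J_t(\rho)=J_t(\rho')$. Let $L=(l_{ij})$ be a matrix over $\Lambda\otimes S$, and let $1\le s\le t$. Then all $s\times s$ minors of the block matrix $\rho(L)$ vanish if and only if those of $\rho'(L)$ do.
\end{lemma}

\begin{proof}
A minor involves finitely many entries, so we may assume that $L$ is finite. For a map $f$ of free modules, the entries of $f^{\otimes s}\circ\sum_{\sigma\in\fS_s}\operatorname{sgn}(\sigma)\sigma$ are, up to sign, the $s\times s$ minors of $f$ together with zeros. Take $f=\rho(L)$, and decompose source and target into copies of $(S^n)^{\otimes s}$. The block with indices $(i_1,\dots,i_s)$ and $(j_1,\dots,j_s)$ is the image under $\rho^{(s)}$ of
\[
\sum_{\sigma\in\fS_s}\operatorname{sgn}(\sigma)\,
\bigl(l_{i_1j_{\sigma^{-1}(1)}}\otimes\dots\otimes l_{i_sj_{\sigma^{-1}(s)}}\bigr)\sigma.
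\]
This element does not depend on $\rho$. Its image vanishes exactly when its tensor product with $1^{\otimes(t-s)}$ lies in $J_t(\rho)$.
\end{proof}

We need the following bounded form of Auslander's isomorphism test.

\begin{theorem}[{\cite[Theorem 3]{BF}; see also \cite[Proposition 3.2]{DKMV}}]\label{th:hom}
Let $M,M'$ be finite-dimensional modules over an algebra over a field. If $\dim\Hom(N,M)=\dim\Hom(N,M')$ for every submodule $N$ of $M$ or of $M'$, then $M\cong M'$.
\end{theorem}

\begin{theorem}\label{th:invariant}
Let $\rho,\rho'$ be representations of degree $n$ over a local $R$-algebra $S$. Assume that $S$ is a field, or that both representations have a uniform type $Z$. Then they are conjugate under $\GL_n(S)$ if and only if $J_t(\rho)=J_t(\rho')$.
\end{theorem}

\begin{proof}
Suppose that the kernels agree. For a representation $\tau$ of degree $m$ over $S$, let $L_\tau$ be the matrix with rows indexed by $(a,i)\in\Lambda\times\{1,\dots,m\}$ whose entry in column $j$ is $\delta_{ij}a-\tau(a)_{ji}$, for $1\le j\le m$. An $n\times m$ matrix intertwines $\tau$ and $\rho$ exactly when the tuple of its columns lies in $\ker\rho(L_\tau)$.

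Let $S$ be a field and $m\le n$. The matrices $\rho(L_\tau)$ and $\rho'(L_\tau)$ have $mn\le t$ columns, so they have the same rank by Lemma \ref{lem:minors}. Theorem \ref{th:hom} shows that $\rho$ and $\rho'$ are conjugate.

Now let both have the uniform type $Z$, and let $k$ be the residue field of $S$. The images of $\rho^{(t)}$ and $\rho'^{(t)}$ are direct summands, so the kernels commute with base change. By the field case, the reductions of $\rho$ and $\rho'$ are conjugate by some $\overline P\in\GL_n(k)$.

The module $C(\rho,\rho')$ is the cokernel of the transpose of $\rho'(L_\rho)$. Since $C(\rho,\rho)$ is free of rank $e\ge1$, the minors of $\rho(L_\rho)$ of size $n^2-e+1$ vanish. By Lemma \ref{lem:minors}, so do those of $\rho'(L_\rho)$. Over $k$ the matrix $\rho'(L_\rho)$ has rank $n^2-e$, because the reductions are conjugate. Hence one of its minors of size $n^2-e$ is a unit, and $C(\rho,\rho')$ is free of rank $e$. It follows that $\overline P$ lifts to an intertwiner over $S$, which is invertible.
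\end{proof}

\section{The moduli for a uniform type}

Let $\Gr$ be the Grassmann scheme of locally free quotients of rank $h$ of the $R$-module $\Lambda^{(t)}$, and let $\mathcal Q$ be the universal quotient. This scheme exists and is separated over $R$ without finiteness assumptions \cite[\S\S9.7--9.8]{EGA}. It is covered by the affine open subschemes $\Gr_x$ on which a tuple $x=(x_1,\dots,x_h)$ of elements of $\Lambda^{(t)}$ gives a basis of $\mathcal Q$. Thus $\Gr_x$ is the locus where the section $x_1\wedge\dots\wedge x_h$ of $\det\mathcal Q$ does not vanish.

Let $Z\subseteq Z_{d,e,h}\otimes R$ be a uniform type, and keep the notation $X$, $Y$, $\Theta$ of Proposition \ref{prop:space} and its proof. The surjection $\Lambda^{(t)}\otimes\cO_X\to\cA^{(t)}$ defines a $G$-invariant morphism $\Phi:X\to\Gr$. It induces $\overline\Phi:Y\to\Gr$.

\begin{proposition}\label{prop:mono}
The morphism $\overline\Phi$ is a monomorphism locally of finite type.
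\end{proposition}

\begin{proof}
Take two $T$-valued points of $Y$ with the same image. After an \'etale covering they lift to $\rho,\rho'\in X(T)$. By Theorem \ref{th:invariant}, the morphism $(\rho,\rho'):T\to X\times X$ factors through the subscheme $\Theta$ on every local ring of $T$. Hence it factors through $\Theta$, and the two points coincide.

Since $\pi$ is smooth and surjective, it remains to show that $\Phi$ is locally of finite type. Let $\rho$ be the universal representation. As $\Phi^{-1}(\Gr_x)$ is a subscheme of $\Rep_n(\Lambda)$, it is covered by affine schemes whose rings are generated by the entries of all $\rho(a)$ and the inverse of one element. Each $\rho(a)\otimes I_n^{\otimes(t-1)}$ is a linear combination of $\rho^{(t)}(x_1),\dots,\rho^{(t)}(x_h)$ with coefficients from $\Gr_x$. So the entries of these $h$ matrices and that one inverse generate the ring over $\Gamma(\Gr_x,\cO)$.
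\end{proof}

\begin{theorem}\label{th:moduli}
Let $Z$ be a uniform type and $\Lambda$ an associative $R$-algebra.
\begin{enumerate}
\item The sheaf $\Eq(\Lambda)_Z^{\rm et}$ is represented by a scheme $\Ch_n(\Lambda)_Z$ separated over $R$. It is a coarse moduli scheme for representations of type $Z$.
\item The morphism $\pi:\Rep_n(\Lambda)_Z\to\Ch_n(\Lambda)_Z$ is smooth, and it is a universal geometric quotient by $\PGL_n$.
\item If $\Lambda$ is finitely generated, then $\Ch_n(\Lambda)_Z$ is quasi-projective over $R$, and $\overline\Phi^*\det\mathcal Q$ is ample.
\item If $Z$ is smooth over $R$ of relative dimension $z$, then $\Ch_n(F_m)_Z$ is smooth over $R$ of relative dimension $z+md-n^2+e$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By Proposition \ref{prop:mono}, $\overline\Phi$ is separated and locally quasi-finite. An algebraic space which is separated and locally quasi-finite over a scheme is a scheme \cite[Tag 0418]{Stacks}. So $Y$ is a scheme, separated over $R$. Being the \'etale sheafification, it is universal for maps from the functor of equivalence classes to schemes, and it has the same points as that functor over algebraically closed fields.

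(2) The morphisms $\pi$ and $G\times X\to X\times_YX$ are smooth and surjective. Hence $\pi$ is universally open and its geometric fibres are orbits. The two pull-backs to $X\times_YX$ of an invariant local section of $\pi_*\cO_X$ agree, so the section descends to $Y$. The same argument applies after any base change of $Y$.

(3) By Remark \ref{rem:free}, $X$ is of finite type over $R$, and hence so is $Y$. The open set $\overline\Phi^{-1}(\Gr_x)$ is the non-vanishing locus of a section of $\overline\Phi^*\det\mathcal Q$, so it is quasi-compact. It is separated and quasi-finite over the affine scheme $\Gr_x$. By Zariski's main theorem it is quasi-affine. These quasi-affine loci cover $Y$, so the line bundle is ample.

(4) By Remark \ref{rem:free}, $X$ is smooth of relative dimension $z+md$. Now use Proposition \ref{prop:space}(1).
\end{proof}

In \cite{deg2}, a moduli is regarded as good when it is smooth for free monoids. This can be achieved in all degrees.

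\begin{corollary}\label{cor:smooth}
The scheme $\coprod_d\Mold_{n,d}$ has a finite partition into integral uniform types, each smooth over $\ZZ$ or over some $\FF_p$. Their moduli for free monoids of finite rank are smooth over the same ring.
\end{corollary}

\begin{proof}
The product of $G$ with an integral scheme is integral. Hence the irreducible components of a stable closed subset, with reduced structure, are types. Take one component and remove the others. The locus where $e$ and $h$ have their generic values is a dense open subtype. So is the smooth locus over $\ZZ$, or over $\FF_p$ if the function field has characteristic $p$. Take their intersection as one member of the partition, and apply noetherian induction to the complement.
\end{proof}

\section{Fine moduli}

A representable Zariski sheaf is an \'etale sheaf. Therefore, by Proposition \ref{prop:space} and Theorem \ref{th:moduli}, a uniform type is fine if and only if $\pi$ has sections Zariski locally for every $\Lambda$.

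In this section $R$ is noetherian, and $Z$ is an integral uniform type with function field $K$. The sheaves $\cA$, $\cE$ and $\cV=\cO_Z^n$ are $G$-equivariant. The rank of a coherent sheaf on an integral scheme means its generic rank.

\begin{lemma}\label{lem:stable}
Let $\mathcal D$ be $\cA$ or $\cE$, and let $\fm$ be a maximal two-sided ideal of $\mathcal D_K$. Then $\mathcal D\cap\fm$ is a $G$-stable subsheaf of $\mathcal D$.
\end{lemma}

\begin{proof}
Let $p,a:G\times Z\to Z$ be the projection and the action. Through either map, the function field $K'$ of $G\times Z$ is purely transcendental over $K$. A simple finite-dimensional algebra remains simple under such an extension. So the maximal ideals of $\mathcal D_K\otimes K'$ are the extensions of those of $\mathcal D_K$. Hence the isomorphism $p^*\mathcal D\cong a^*\mathcal D$ carries $p^*(\mathcal D\cap\fm)$ to $a^*(\mathcal D\cap\fm')$ at the generic point, for some $\fm'$. It does so everywhere, since both subsheaves have torsion-free quotients. Restriction to $\{1\}\times Z$ gives $\fm'=\fm$.
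\end{proof}

Let $\fm_1,\dots,\fm_l$ be the maximal two-sided ideals of $\cE_K$. We obtain equivariant sheaves
\[
\cB_j=\cE/(\cE\cap\fm_j),\qquad\cL_j=\text{centre of }\cB_j,\qquad\cI=\cE\cap\rad\cE_K.
\]
The ideal $\cI$ is nilpotent, and it is the kernel of $\cE\to\prod_j\cB_j$.

\begin{definition}
Let $U$ be $Z$, or a stable open subscheme of the vector bundle $\cA^{\oplus d}$. We use the same letters for sheaves on $Z$ and their pull-backs to $U$. The units of $\cE$ form a smooth subgroup scheme $\cE^\times\subseteq G\times U$ which fixes the points of $U$. So it acts on every equivariant sheaf on $U$. An equivariant quasi-coherent left $\cE$-module is \emph{tautological} if this action is the module multiplication.

Let $\iota_j$ be the greatest common divisor of the ranks of the coherent tautological $\cB_j$-modules on $Z$.
\end{definition}

For example, $\cV$ is a tautological $\cE$-module. The condition is an equality of two maps after the flat base change $\cE^\times\to U$. It therefore passes to equivariant submodules and quotients, and to direct images under open immersions.

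\begin{proposition}\label{prop:nec}
Let $\Lambda=F_d$. If $\pi:X\to Y$ has a section over a non-empty open subset, then $\iota_j$ divides $\rk\cB_j$ for every $j$.
\end{proposition}

\begin{proof}
Let $s$ be a section over $Y_0$, and put $X_0=\pi^{-1}(Y_0)$. On $X_0$ we have the universal representation $\rho$ and the representation $\rho_0$ given by $s\circ\pi$. They are locally conjugate. So the intertwiners from $\rho_0$ to $\rho$ form a locally free left $\cE$-module $\mathcal P$ of rank one. Since $s\circ\pi$ is invariant, $G$ acts on $\mathcal P$ by $P\mapsto gP$, and this makes $\mathcal P$ tautological. Hence $\mathcal P_j=\cB_j\otimes_\cE\mathcal P$ is a tautological $\cB_j$-module with $\rk\mathcal P_j=\rk\cB_j$.

Let $\overline X$ be the vector bundle $\cA^{\oplus d}$, which contains $X_0$ as a dense open subscheme. The direct image of $\mathcal P_j$ on $\overline X$ is the union of its coherent equivariant subsheaves \cite[Proposition 15.4]{LMB}. Choose one whose restriction is $\mathcal P_j$, and let $\cF$ be the $\cB_j$-submodule that it generates.

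Let $\cF_i$ be the $i$-th Tor sheaf of $\cF$ with the structure sheaf of the zero section $Z\subseteq\overline X$. These are the homology sheaves of the Koszul complex $\cF\otimes\bigwedge^\bullet(\cA^{\oplus d})^\vee$. The terms of this complex are tautological, because $\cE^\times$ acts trivially on $\cA$. Thus the $\cF_i$ are coherent tautological $\cB_j$-modules on $Z$. Over the generic point of $Z$, the sheaf $\cF$ is a finite module over a polynomial ring over $K$. A finite free resolution gives
\[
\sum_i(-1)^i\rk\cF_i=\rk\cF=\rk\cB_j.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:suff}
If $\iota_j$ divides $\rk\cB_j$ for every $j$, then a non-empty open subtype of $Z$ is fine.
\end{proposition}

\begin{proof}
Taking direct sums, choose coherent tautological $\cB_j$-modules $\cF_j^\pm$ with
\[
\rk\cF_j^+-\rk\cF_j^-=\rk\cB_j.
\]
Replace $Z$ by the largest open subset on which the following hold:
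\begin{enumerate}
\item[(i)] each $\cL_j$ is locally free, and $\cB_j$ is an Azumaya algebra over $\cL_j$;
\item[(ii)] $\cE\to\prod_j\cB_j$ is surjective;
\item[(iii)] each $\cF_j^\pm$ is locally free on $\Spec\cL_j$.
\end{enumerate}
This subset contains the generic point. It is stable, since the sheaves are equivariant and the conditions are local for the smooth topology. The ranks over $\cL_j$ are constant, because $\Spec\cL_j$ is integral.

Let $\Lambda$ be arbitrary, let $S$ be a local ring, and let $y\in Y(S)$. We shall lift $y$ to $X(S)$. This suffices, since $\pi$ is locally of finite presentation.

For $T$ \'etale over $S$, consider the $\Lambda\otimes\cO_T$-modules $M$ which are locally free of rank $n$ over $\cO_T$ and which give lifts of $y$ in local bases. They form a gerbe: they exist locally, and any two are locally isomorphic. The frame bundle of $M$ maps equivariantly to $Z$. So an equivariant sheaf $\cF$ on $Z$ yields a sheaf $\cF(M)$ on $T$, functorial for isomorphisms. We have $\cE(M)=\End_\Lambda(M)$, and automorphisms of $M$ act on $\cF(M)$ by multiplication when $\cF$ is tautological.

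We use the following descent principle. If a quasi-coherent sheaf is attached functorially to the objects of a gerbe over $S$, and automorphisms act trivially on it, then it descends to $S$. Indeed, the maps induced by local isomorphisms are independent of choices, so they form a descent datum.

\emph{Step 1: subtracting $\cF_j^-$ from $\cF_j^+$.}
Automorphisms of $M$ act trivially on $\cL_j(M)$ and on
\[
\End_{\cB_j(M)}\bigl(\cF_j^+(M)\oplus\cF_j^-(M)\bigr).
\]
These descend to a finite $S$-algebra $L_j$ and an Azumaya $L_j$-algebra $D_j$. The two projections descend to idempotents $\varepsilon^\pm\in D_j$.

Modulo a maximal ideal of $L_j$, the algebra $D_j$ is central simple, and $\varepsilon^+$ has larger rank than $\varepsilon^-$. So modulo this ideal there are $u\in\varepsilon^-D_j\varepsilon^+$ and $v\in\varepsilon^+D_j\varepsilon^-$ with $uv=\varepsilon^-$. The ring $L_j$ is semilocal. By the Chinese remainder theorem we can choose $u,v$ for all its maximal ideals at once. Then $uv$ is a unit of $\varepsilon^-D_j\varepsilon^-$. Hence $u$ defines a split surjection $\cF_j^+(M)\to\cF_j^-(M)$, functorial in $M$.

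Its kernel $P_j(M)$ is projective over $\cL_j(M)$, of the same rank as $\cB_j(M)$. It is free of rank one over $\cB_j(M)$ locally on $T$. To see this, pass to a local ring of $T$. Modulo each maximal ideal of $\cL_j(M)$ the claim holds, since modules over a central simple algebra are classified by dimension. Lift the generators simultaneously, apply Nakayama's lemma, and compare ranks.

By (ii), $P(M)=\prod_jP_j(M)$ is locally free of rank one over $\cE(M)/\cI(M)$. Automorphisms of $M$ act on it by multiplication.

\emph{Step 2: descent through the nilpotent ideal.}
Consider pairs $(M,p)$, where $p$ is a generator of $P(M)$. Units lift modulo a nilpotent ideal, so these pairs again form a gerbe. The automorphism group of $(M,p)$ is $1+\cI(M)$. It acts trivially by conjugation on $\cI(M)^i/\cI(M)^{i+1}$, so this sheaf descends to an $S$-module $N_i$.

Choose a pair over a faithfully flat \'etale $S$-algebra $S'$. The isomorphisms between its two pull-backs to $S'\otimes_SS'$ form a torsor under a group with a finite filtration by quasi-coherent sheaves. On an affine scheme such a torsor has a section $\varphi$.

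Suppose that $\varphi_{13}^{-1}\varphi_{23}\varphi_{12}$ lies in $1+\cI(M)^i$, as it does for $i=1$. Its class modulo $\cI(M)^{i+1}$ is a $2$-cocycle in the Amitsur complex of $N_i$ for $S\to S'$. This complex is exact in positive degrees. Multiplying $\varphi$ by a suitable element of $1+\cI(M)^i$, we can therefore replace $i$ by $i+1$. After finitely many steps, $\varphi$ is a descent datum. The descended module is free over the local ring $S$, and a basis gives a lift of $y$.
\end{proof}

Combining the two propositions, we obtain the general criterion.

\begin{theorem}\label{th:fine}
For an integral uniform type $Z$ over a noetherian ring, the following are equivalent.
\begin{enumerate}
\item Some non-empty open subtype of $Z$ is fine.
\item The morphism $\Rep_n(F_d)_Z\to\Ch_n(F_d)_Z$ has a section over a non-empty open subset.
\item $\iota_j$ divides $\rk\cB_j$ for every $j$.
\end{enumerate}
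If $Z$ is the conjugacy class of a mold over a field, then they hold exactly when $Z$ is fine.
\end{theorem}

\begin{proof}
Clearly (1) implies (2). Propositions \ref{prop:nec} and \ref{prop:suff} give the other implications. A conjugacy class has no non-empty open subtype other than itself.
\end{proof}

\begin{theorem}\label{th:orbit}
Let $k$, $A$, $E$ and $\iota(W)$ be as in Theorem \ref{th:B}. The conjugacy class $Z$ of $A$ is fine if and only if $\iota(W)$ divides $\dim W$ for every simple $E$-module $W$.
\end{theorem}

\begin{proof}
By homogeneity, conditions (i) and (ii) above hold on all of $Z$. The $G$-variety $\widetilde Z_j=\Spec\cL_j$ is integral and finite over $Z$. Each of its orbits surjects onto $Z$ and is therefore dense. So it is a single orbit.

The $k$-points $z$ of $\coprod_j\widetilde Z_j$ over $A$ correspond to the simple $E$-modules $W$, through the surjections $E\to\cB_j(z)=\End(W)$. The ideals of an Azumaya algebra correspond to those of its centre, and this remains true after base change. Hence the scheme-theoretic stabilizer of $z$ is $N_W$, and $\widetilde Z_j=G/N_W$.

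Taking the fibre $F$ at $z$ identifies coherent equivariant $\cB_j$-modules $\cF$ with finite-dimensional $N_W$-equivariant $\End(W)$-modules. The tautological condition is a $G$-invariant equality on $\cE^\times\times_Z\widetilde Z_j$, so it can be tested over $z$. There it says that $E^\times\subseteq N_W$ acts by multiplication. Conversely, an extension of $W^{\oplus r}$ to $N_W$ is an equivariant $\End(W)$-module, because $E^\times$ is normal in $N_W$ and spans $E$. Finally,
\[
\rk\cF=\dim F\cdot\rk\cL_j,\qquad\rk\cB_j=(\dim W)^2\rk\cL_j.
\]
Thus $\iota_j=\iota(W)\dim W\cdot\rk\cL_j$, and Theorem \ref{th:fine} applies.
\end{proof}

\begin{example}\label{ex:ss}
Let $A=\prod_i\M_{a_i}(k)\otimes I_{m_i}$ act on $\bigoplus_ik^{a_i}\otimes W_i$, where $\dim W_i=m_i$. The $W_i$ are the simple $E$-modules. The group $N_{W_i}$ preserves the $i$-th summand, so $\iota(W_i)\mid a_i$. If $F$ extends $W_i^{\oplus r}$, then $\GL_{a_i}$ acts on the $r$-dimensional space $\Hom_E(W_i,F)$, and its centre acts with weight one. Taking the determinant gives $a_i\mid r$. Hence $\iota(W_i)=a_i$, and the class of $A$ is fine exactly when $a_i\mid m_i$ for all $i$.
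\end{example}

\begin{example}
Let $n=a+b$ with $a,b\ge1$, and let $A$ be spanned by $I_n$ and the upper right $a\times b$ block. Then $E=A$ and $W=k$. The group $N_W$ preserves $(\rad A)k^n=k^a$, so $k^a$ and $k^n/k^a$ show that $\iota(W)\mid\gcd(a,b)$. Since $N_W\supseteq\GL_a\times\GL_b$, determinants give the converse divisibility. So this commutative mold is fine exactly when $\gcd(a,b)=1$. The case $a=b=1$ is the unipotent mold of \cite{deg2}, while the case $a=b=2$ is not fine.
\end{example}

\section{The degree $2$ and degree $3$ cases}

By \cite{Borel}, the schemes $\Mold_{2,d}$ for $d=1,2,3,4$ are $\Spec\ZZ$, $\mathbb P^2_\ZZ$, $\mathbb P^1_\ZZ$ and $\Spec\ZZ$.

\begin{proposition}\label{prop:deg2}
Each $\Mold_{2,d}$ is uniform. Over any $R$, the type $\Mold_{2,2}\otimes R$ is fine, and its moduli is the Hilbert scheme of two points on $\Rep_1(\Lambda)$.
\end{proposition}

\begin{proof}
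The four schemes are integral, so we only need to check that $e$ and $h$ are constant on geometric points. We have $e=4,2,1,1$, respectively. If $A$ is spanned by matrix units, then so is $A^{(t)}$, and $h$ does not depend on the characteristic. This settles $d=3,4$. For the diagonal algebra it gives $h=\sum_i\binom ti^2=\binom{2t}t$.

Let $A=k[\nu]$, where $\nu v_2=v_1$ and $\nu v_1=0$ for a basis $v_1,v_2$ of $V=k^2$. Use $\omega=v_1\otimes v_2-v_2\otimes v_1$ to identify $\End(V^{\otimes t})$ with $V^{\otimes2t}$. A product of copies of $\omega$ along a perfect matching is an invariant endomorphism, so it lies in the span of $\fS_t$ by Schur--Weyl duality \cite{DP}. Applying $\nu$ to one factor turns a copy of $\omega$ into $\pm v_1\otimes v_1$, and this operation preserves $A^{(t)}$.

Consider a word of length $2t$ in $1,2$ such that no initial segment has more $2$'s than $1$'s. Match each $2$ with an earlier $1$ and put $\omega$ on these pairs. Put $v_1$ in the remaining places. The resulting element of $A^{(t)}$ has the given word as its lexicographically first monomial. There are $\binom{2t}t$ such words. So $h\ge\binom{2t}t$, and equality holds by semicontinuity. For $d=1$, the words with equally many $1$'s and $2$'s show in the same way that $h$ is the $t$-th Catalan number, as in characteristic zero.

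A non-scalar $2\times2$ matrix over a field has a cyclic vector. Hence a representation with a mold of rank $2$ is Zariski locally the regular representation of its mold. The Zariski sheaf is therefore the functor of quotient algebras of $\Lambda\otimes\cO_T$ which are locally free of rank $2$ (compare \cite[\S8]{deg2}). Such algebras are commutative, so this is the stated Hilbert functor. It is an \'etale sheaf, and Theorem \ref{th:moduli} shows that the type is fine.
\end{proof}

The semi-simple molds, the unipotent molds over $\ZZ[1/2]$ and the unipotent molds over $\FF_2$ are subtypes of $\Mold_{2,2}$. By Remark \ref{rem:subtype}, we recover \cite[Theorems 1.1--1.3]{deg2}, with quasi-projectivity in the finitely generated case.

Call a mold of degree $3$ over a field \emph{exceptional} if it is geometrically conjugate to $\M_3$ or $\M_2\times\M_1$.

\begin{theorem}\label{th:deg3}
\begin{enumerate}
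\item A type containing an exceptional mold is not fine.
\item The conjugacy class of every other mold of degree $3$ over a field is fine.
\item The non-exceptional locus of $\coprod_d\Mold_{3,d}$ has a finite partition into fine uniform types, each smooth over $\ZZ$ or over some $\FF_p$.
\end{enumerate}
\end{theorem}

\begin{proof}
Statement (1) follows from Remark \ref{rem:subtype}, Theorem \ref{th:fine} and Example \ref{ex:ss}. The exceptional molds are the separable ones of ranks $5$ and $9$, so they form an open set. By the induction in Corollary \ref{cor:smooth}, both (2) and (3) follow once we verify Theorem \ref{th:fine}(3) for an integral uniform type whose generic mold is not exceptional.

Let $A$, $E$, $V$ be the generic fibres of $\cA$, $\cE$, $\cV$. Fix $j$, and put $B=E/\fm_j$ and $\fr=\rad E$. By Lemma \ref{lem:stable}, the spaces
\[
V_i=\fr^iV/\fm_j\fr^iV\qquad(i\ge0)
\]
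are generic fibres of tautological $\cB_j$-modules. The sum of their dimensions is at most $3$, and it is positive because $V$ is a faithful $E$-module.

If $B\ne K$, then a simple $B$-module has dimension at least $2$. So $\bigoplus V_i$ is simple, and its dimension divides $\dim B$, as required.

Let $B=K$, and suppose that no tautological $\cB_j$-module has rank one. Then exactly one $V_i$ is non-zero, and it has dimension $2$ or $3$. By Lemma \ref{lem:stable}, $(\rad A)V_i$ and $V_i/(\rad A)V_i$ also come from tautological modules. Neither has dimension one, so $(\rad A)V_i=0$.

Let $\varepsilon\in E$ be an idempotent lifting the identity of the factor $B$ of $E/\fr$. The filtration of $\varepsilon V$ by the $\varepsilon\fr^sV$ has the quotients $V_s$. Hence $\varepsilon V\cong V_i$, and $\varepsilon\fr\varepsilon$ annihilates $\varepsilon V$. Thus $\varepsilon V$ is a semi-simple $A$-module with $\End_A(\varepsilon V)=\varepsilon E\varepsilon=K$. It is therefore an absolutely simple direct summand of $V$ of dimension $2$ or $3$. This makes $A$ exceptional, a contradiction.
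\end{proof}

\section{Appendix: Counterexamples}

By Proposition \ref{prop:space}, the larger strata $Z_{d,e}$ have moduli which are algebraic spaces. For $n\le2$ these strata are uniform. The first two examples show that Theorem \ref{th:moduli} fails for the $Z_{d,e}$ in every higher degree. Let $R=k$ be an algebraically closed field.

\begin{example}[Non-separated moduli for $n\ge3$]
Put $S=k[[s]]$ and $A=S\cdot1+sS^n\subseteq S^n$. If $\varepsilon_i$ are the primitive idempotents of $S^n$, then $A$ has the basis $1,s\varepsilon_1,\dots,s\varepsilon_{n-1}$. Let the generators of $F_{n-1}$ act through the last $n-1$ basis elements on the modules $A$ and $\Hom_S(A,S)$.

The first is the regular representation of a commutative algebra, and the second is its transpose. So $d=e=n$ on both fibres of each, and both have type $Z_{n,n}$. Over $k((s))$ they are isomorphic. The special fibre of $A$ is $k\oplus\fm$ with $\fm^2=0$, and its dual needs $n-1\ge2$ generators. So the special fibres are not isomorphic. We get two distinct $S$-valued points of the moduli which agree at the generic point.
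\end{example}

\begin{example}[Moduli which is not a scheme for $n\ge4$]
Let $\Lambda$ be the path algebra of the quiver with vertices $1,2,3$ and three arrows $1\to2$. Take the dimension vector $(2,2,n-4)$. The mold has maximal rank on the open set $U\subseteq\M_2(k)^3$ of linearly independent triples.

The span of such a triple contains an invertible matrix, which we may normalize to $I_2$. A matrix commuting with a $3$-dimensional subspace of $\M_2(k)$ is scalar. Hence $e=1+(n-4)^2$ on $U$, and $H=(\GL_2\times\GL_2)/\mathbb G_m$ acts freely on $U$. The algebraic space $U/H$ is open in the moduli for the corresponding $Z_{d,e}$.

Suppose that $U/H$ is a scheme. The torsor $U\to U/H$ is affine. So the triple of matrix units $(E_{11},E_{22},E_{12})$ has a stable affine open neighbourhood $U_0\subseteq U$. The complement of $U_0$ in $\M_2(k)^3$ is a hypersurface $f=0$, and $f$ is a semi-invariant. Every character of $H$ is trivial on pairs $(P,P)$. Conjugating by diagonal matrices, we find that $f(E_{11},E_{22},sE_{12})$ is independent of $s$. Thus $(E_{11},E_{22},0)\in U_0\subseteq U$, which is absurd.
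\end{example}

The last example shows that, for infinitely many $n$, Theorem \ref{th:invariant} is false for every exponent $t<n^2/16$. It uses the castling transforms of Sato and Kimura \cite{SK}.

\begin{example}\label{ex:exponent}
Let $\Lambda$ be the path algebra of the quiver $1\rightrightarrows2\leftarrow3$. Put $a_{-1}=1$, $c_{-1}=0$, $a_0=b_0=c_0=1$, and
\[
b_{j+1}=2a_j+c_j-b_j,\qquad a_{j+1}=2b_{j+1}-a_j,\qquad c_{j+1}=b_{j+1}-c_j.
\]
Then $b_1=2$ and $b_{j+1}=3b_j-b_{j-1}$ for $j\ge1$. So the $b_j$ increase strictly, and $0<a_j\le2b_j$ and $0<c_j\le b_j$ for $j\ge0$.

We claim that in dimension $(a_j,b_j,c_j)$ infinitely many orbit closures are hypersurfaces whose irreducible equations have weight $(-a_{j-1},b_j,-c_{j-1})$. Here the weight lists the exponents of the three determinants. For $j=0$ the equations are $u_1-\lambda u_2$, where $u_1,u_2$ are the parallel arrows and $\lambda\in k$.

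For the induction step, let $x$ be a sink with space $V_x$, and let $U$ be the direct sum of the sources of the arrows into $x$. Replace a surjection $U\to V_x$ by the inclusion $V_x'\to U$ of its kernel. The two loci of maximal rank are principal bundles over the same product of a Grassmannian and an affine space. When $V_x$ and $V_x'$ are non-zero, the complements of these loci have codimension at least $2$. So the orbits of codimension one correspond. Their equations are given by the same form in the Pl\"ucker coordinates, whose degree is the weight $w$ at $x$. The two sets of Pl\"ucker coordinates are identified up to a twist by $\det U$. Hence the weight at $x$ becomes $-w$, and the weight at a neighbour increases by $w$ for each arrow.

At the vertex $2$ this gives dimension $(a_j,b_{j+1},c_j)$ and weight $(a_j,-b_j,c_j)$. Repeating it at the vertices $1$ and $3$ gives the claim for $j+1$.

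Scaling at the vertex $2$ shows that these hypersurfaces have degree $b_j^2$, which is at least $n^2/16$ for $n=a_j+b_j+c_j$. The quiver has no path of length two. So for $x\in\Lambda^{(t)}$, the entries of $\rho^{(t)}(x)$ are polynomials of degree at most $t$ in the arrows. If $t<b_j^2$ and they vanish on one of our orbits, then they vanish identically. Thus all these inequivalent representations have the same $J_t$.
\end{example}

\begin{thebibliography}{99}

\bibitem{Berele} A. Berele, \emph{Footnotes to a paper by Domokos}, arXiv:1501.03236.

\bibitem{BDH} I. Biswas, A. Dhillon and N. Hoffmann, \emph{On the essential dimension of coherent sheaves}, arXiv:1306.6432.

\bibitem{BF} K. Bongartz and S. Friedland, \emph{Complete invariants for simultaneous similarity}, arXiv:2601.00379.

\bibitem{DP} C. De Concini and C. Procesi, \emph{A characteristic free approach to invariant theory}, Adv. Math. 21 (1976), 330--354.

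\bibitem{DKMV} H. Derksen, I. Klep, V. Makam and J. Vol\v{c}i\v{c}, \emph{Ranks of linear matrix pencils separate simultaneous similarity orbits}, Adv. Math. 415 (2023); arXiv:2109.09418.

\bibitem{EGA} A. Grothendieck and J. Dieudonn\'e, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique I}, Springer, 1971.

\bibitem{LMB} G. Laumon and L. Moret-Bailly, \emph{Champs alg\'ebriques}, Springer, 2000.

\bibitem{Merkurjev} A. S. Merkurjev, \emph{Maximal indexes of Tits algebras}, Doc. Math. 1 (1996), 229--243.

\bibitem{air} K. Nakamoto, \emph{Representation varieties and character varieties}, Publ. Res. Inst. Math. Sci. 36 (2000), 159--189.

\bibitem{Borel} K. Nakamoto, \emph{The moduli of representations with Borel mold}, arXiv:1008.0242.

\bibitem{deg2} K. Nakamoto, \emph{The moduli of representations of degree $2$}, arXiv:1405.2788.

\bibitem{NT} K. Nakamoto and T. Torii, \emph{Applications of Hochschild cohomology to the moduli of subalgebras of the full matrix ring}, arXiv:2006.07870.

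\bibitem{SK} M. Sato and T. Kimura, \emph{A classification of irreducible prehomogeneous vector spaces and their relative invariants}, Nagoya Math. J. 65 (1977), 1--155.

\bibitem{Scavia} F. Scavia, \emph{Essential dimension of representations of algebras}, arXiv:1804.00642.

\bibitem{Stacks} The Stacks Project Authors, \emph{The Stacks Project}, \texttt{stacks.math.columbia.edu}.

\end{thebibliography}

\end{document}
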